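\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\calB}{\mathcal{B}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\arc}{\,\lvert\mathrm{d}z\rvert}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\opT}{T}
\DeclareMathOperator{\opM}{M}

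\begin{document}

\title{Phase retrieval from ambiguity function magnitudes:\\ Bueckner's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We prove Bueckner's conjecture of 1967 on the radar ambiguity problem: every product of a polynomial and a Gaussian is determined among all square-integrable signals by the magnitude of its ambiguity function, up to global phase, time-frequency shifts and reflection. More generally, a spectrogram determines both the signal and the window, up to trivial transformations, whenever their Bargmann transforms have exponential type zero. For finite exponential type this fails, as we show by explicit real-valued counterexamples with Gaussian decay in time and frequency.
\end{abstract}

\section{Introduction}

The short-time Fourier transform of a signal $f \in L^2(\bbR)$ with window $g \in L^2(\bbR)$ is
\[
    \calV_g f(x,\omega) = \int_\bbR f(t) \overline{g(t-x)} \rme^{-2\pi\rmi t \omega} \dd t, \qquad (x,\omega) \in \bbR^2,
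\]
and $\calV_f f$ is called the ambiguity function of $f$. Its magnitude describes how well the waveform $f$ resolves the range and the velocity of a radar target. The \emph{radar ambiguity problem} asks for all \emph{partners} of $f$, that is, for all $g \in L^2(\bbR)$ with
\begin{equation}
    \label{eq:radar}
    \abs{\calV_g g} = \abs{\calV_f f} \mbox{ on } \bbR^2.
\end{equation}
Every signal has the \emph{trivial partners}
\[
    g(t) = c\, \rme^{2\pi\rmi t \omega} f(\pm(t-x)), \qquad \abs{c} = 1, \quad x,\omega \in \bbR,
\]
and all other partners are called \emph{strange}. In the bilinear version of the problem, one is given $f_1,f_2$ and looks for all $g_1,g_2 \in L^2(\bbR)$ with
\begin{equation}
    \label{eq:bilinear}
    \abs{\calV_{g_2} g_1} = \abs{\calV_{f_2} f_1} \mbox{ on } \bbR^2.
\end{equation}
This is phase retrieval with an unknown window, as it occurs in blind ptychography and in frequency-resolved optical gating (FROG) \cite{bendory,seifert}. We refer to \cite{survey} for a survey of phase retrieval.

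Strange partners exist \cite{bgj,debuda,gjp,jaming}; typical examples are trains of pulses separated by gaps. Bueckner \cite{bueckner} conjectured that they do not occur for \emph{Hermite signals}, that is, for $f = p \phi$ with $p$ a non-zero polynomial and $\phi(t) = \rme^{-\pi t^2}$. We follow the account of his report given in \cite[Section 1]{bgj}.

\begin{question}[Bueckner]
    \label{q:bueckner}
    Does every Hermite signal have only trivial partners?
\end{question}

Bueckner solved problem \eqref{eq:bilinear} for almost every pair of Hermite signals, by a method that excludes $f_1 = f_2$. Partners of Hermite signals are known to be time-frequency shifts of Hermite signals \cite{bdj,bgj}. The closest earlier work is that of Bonami, Garrig\'os and Jaming \cite{bgj}, who built on work of de Buda. They answered Question \ref{q:bueckner} affirmatively when the Bargmann transform $F$ of $f$, which is a polynomial, has only simple zeros and no zero in common with $F(-z)$. They also treated polynomials $F$ whose zeros sum to zero. The case of multiple or symmetric zeros was left open in general.

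We show that the answer to Question \ref{q:bueckner} is yes. Our result also covers the bilinear problem, with no exceptional pairs, and it is not restricted to polynomials. Let $\calG$ be the class of non-zero $f \in L^2(\bbR)$ such that for every $\epsilon > 0$ there is a constant $C_\epsilon$ with
\begin{equation}
    \label{eq:class}
    \abs{\calV_\phi f(x,\omega)} \leq C_\epsilon \, \rme^{-\frac{\pi}{2}(x^2+\omega^2) + \epsilon \sqrt{x^2+\omega^2}}, \qquad x,\omega \in \bbR.
\end{equation}
We prove that \eqref{eq:bilinear} has only trivial solutions for all $f_1,f_2 \in \calG$ (Theorem \ref{thm:main}). We then construct real-valued strange partners which satisfy \eqref{eq:class} with $\epsilon = \pi$ (Section \ref{sec:counterexamples}). The hypothesis therefore has the right order of growth.

Our starting point is the idea behind the counterexamples to sampled Gabor phase retrieval by Alaifari and Wellershoff \cite{aw}. After a Bargmann transform, Hadamard's factorisation theorem turns an equality of magnitudes into the question of which zeros can be reflected, and periodic families of zeros can be. Here, the relevant reflection is $z \mapsto -z$. An area inequality shows that a sparse zero set can only be reflected as a whole. Periodic families of zeros can again be reflected on their own, and our counterexamples are assembled from the functions of \cite{aw}.

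\subsection{Basic notions}

We write $\opT_x f(t) = f(t-x)$, $\opM_\omega f(t) = \rme^{2\pi\rmi t\omega} f(t)$ and $\check f(t) = f(-t)$; the last notation is also used for entire functions. Zeros are always listed with multiplicity, and $m$ is the area measure on $\bbC$. For $f,g \in L^2(\bbR)$, Plancherel's theorem gives the classical identity
\begin{equation}
    \label{eq:fourier}
    \int_{\bbR^2} \abs{\calV_g f(x,\omega)}^2 \rme^{-2\pi\rmi (x\xi + \omega y)} \dd x \dd \omega = \calV_f f(-y,\xi) \, \overline{\calV_g g(-y,\xi)}, \qquad \xi,y \in \bbR.
\end{equation}

For $\nu > 0$, the \emph{Fock space} $\calF_\nu$ is the Hilbert space of entire functions for which
\[
    \norm{F}^2 = \frac{\nu}{\pi} \int_\bbC \abs{F(s)}^2 \rme^{-\nu \abs{s}^2} \dd m(s)
\]
is finite. The monomials form an orthogonal basis with $\lVert s^k \rVert^2 = k!/\nu^k$. In particular, $(F,1) = F(0)$. Functions in $\calF_\nu$ have order at most two, and convergence in norm implies locally uniform convergence. The \emph{Bargmann transform}
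\[
    \calB f(z) = 2^{1/4} \int_\bbR f(t) \rme^{2\sqrt{\pi} t z - \pi t^2 - z^2/2} \dd t
\]
is a unitary map from $L^2(\bbR)$ onto $\calF_1$ which satisfies
\begin{equation}
    \label{eq:bargmann}
    \abs{\calV_\phi f(x,-\omega)} = 2^{-1/4} \abs{\calB f(z)} \rme^{-\abs{z}^2/2}, \qquad z = \sqrt{\pi}(x+\rmi\omega);
\end{equation}
see \cite[Section 3.4]{grochenig}, where the variable is scaled differently. It commutes with reflection and maps Hermite signals to polynomials. Up to unimodular constants, it turns the operators $\opT_x \opM_\omega$ into the operators
\[
    W_\zeta F(z) = \rme^{\overline{\zeta} z - \abs{\zeta}^2/2} F(z-\zeta), \qquad \zeta \in \bbC.
\]

An entire function $F$ has \emph{exponential type zero} if $F(z) = O(\rme^{\epsilon\abs{z}})$ for every $\epsilon > 0$. If such an $F$ is non-zero, it has $o(r)$ zeros in the disc of radius $r$, by Jensen's formula. By \eqref{eq:bargmann}, a non-zero signal belongs to $\calG$ exactly when its Bargmann transform has exponential type zero. In particular, $\calG$ contains all Hermite signals.

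\section{Main result}

To a pair $F = (F_1,F_2)$ of non-zero functions in $\calF_1$, we associate
\[
    R^F_z(s) := F_1(s+z) F_2(s-z), \qquad H_F(z) := F_1(z) F_2(-z), \qquad L_F(z) := \frac{F_1'(z)}{F_1(z)} + \frac{F_2'(-z)}{F_2(-z)}.
\]
Thus $H_F(z)$ is the value and $L_F(z)$ the logarithmic derivative of $R^F_z$ at $s = 0$. From now on, norms and inner products of functions of $s$ are taken in $\calF_2$. We first express the measurements in terms of the family $(R^F_z)_{z \in \bbC}$.

\begin{lemma}
    \label{lem:isometry}
    Let $f_1,f_2,g_1,g_2 \in L^2(\bbR)$ be non-zero and satisfy \eqref{eq:bilinear}. Set $F = (\calB f_1,\calB f_2)$ and $G = (\calB g_1,\calB g_2)$. Then $R^F_z,R^G_z \in \calF_2$, and there is a linear isometry $U$ from the closed span of $(R^F_z)_{z \in \bbC}$ into $\calF_2$ such that $U R^F_z = R^G_z$ for all $z \in \bbC$.
\end{lemma}

\begin{remark}
    This is a Fock space counterpart of Bueckner's reformulation of the problem in terms of Hilbert--Schmidt operators, which is described in \cite[Section 1]{bgj}.
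\end{remark}

\begin{proof}[Proof of Lemma \ref{lem:isometry}]
    The functions $\abs{\calV_\phi f_1}^2$ and $\abs{\calV_\phi f_2}^2$ are bounded and integrable, so their cross-correlation is bounded and continuous. Taking Fourier transforms and using \eqref{eq:fourier}, we find that it equals $\abs{\calV_{f_2} f_1}^2 * \abs{\calV_\phi \phi}^2$. Hence it does not change when $(f_1,f_2)$ is replaced by $(g_1,g_2)$. By \eqref{eq:bargmann}, this cross-correlation is, up to a constant factor and a linear change of variables,
    \[
        \int_\bbC \abs{F_1(s+z)}^2 \rme^{-\abs{s+z}^2} \abs{F_2(s-z)}^2 \rme^{-\abs{s-z}^2} \dd m(s) = \frac{\pi}{2} \rme^{-2\abs{z}^2} \norm{R^F_z}^2.
    \]
    So the norms $\lVert R^F_z \rVert = \lVert R^G_z \rVert$ are finite and locally bounded in $z$. The maps $z \mapsto R^F_z$ and $z \mapsto R^G_z$ are pointwise holomorphic, and are therefore holomorphic with values in $\calF_2$. The function $(R^F_w,R^F_z) - (R^G_w,R^G_z)$ is entire in $(w,\overline{z})$ and vanishes for $w = z$. It thus vanishes identically, which gives $U$.
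\end{proof}

Next, we use Hadamard's theorem to expand $R^F_z$ at points $z$ far from the zeros of $H_F$. For a multiset $Z \subset \bbC$, we put
\[
    \delta_p(z) := \sum_{\zeta \in Z} \abs{z-\zeta}^{-p}, \qquad p = 2,3,
\]
and note that $\delta_3 \leq \delta_2^{3/2}$. In the following two lemmas, $\lesssim$ denotes an inequality up to an absolute constant.

\begin{lemma}
    \label{lem:expansion}
    Let $F$ be a pair of non-zero functions in $\calF_1$ such that $H_F$ has exponential type zero. Let $Z$ contain the zeros of $H_F$, let $z \notin Z$, and set $N_F(z) := \sum_{H_F(\zeta) = 0} (z-\zeta)^{-2}$. Then
    \[
        \frac{R^F_z(s)}{H_F(z)} = \rme^{L_F(z) s} \, \Pi^F_z(s), \qquad \mbox{where } \Pi^F_z(s) = 1 - \tfrac12 N_F(z) s^2 + O(s^3) \mbox{ as } s \to 0.
    \]
    If $\delta_2(z) \leq 1$ and $l \in \bbC$ satisfies $\abs{l} \leq 1$, then
    \begin{equation}
        \label{eq:expansion}
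        \norm{ \rme^{ls} \, \Pi^F_z(s) - 1 - ls + \tfrac12 N_F(z) s^2 } \lesssim \abs{l}^2 + \delta_2(z)^2 + \delta_3(z).
    \end{equation}
\end{lemma}

\begin{proof}
    The functions $F_1$ and $\check F_2$ have order at most two and $o(r)$ zeros in the disc of radius $r$. By Hadamard's theorem, each has the form
    \begin{equation}
        \label{eq:hadamard}
        z^k \rme^{\gamma_2 z^2 + \gamma_1 z + \gamma_0} \prod_{\zeta \neq 0} \left( 1 - \frac{z}{\zeta} \right) \rme^{z/\zeta}.
    \end{equation}
    Their product $H_F$ has order at most one, so the two coefficients $\gamma_2$ add up to zero. With $E(y) := (1+y)\rme^{-y}$, it follows that
    \[
        \Pi^F_z(s) = \prod_{H_F(\zeta) = 0} E\left( \frac{\pm s}{z-\zeta} \right),
    \]
    where the plus sign belongs to the zeros of $F_1$ and the minus sign to those of $\check F_2$. Since $E(y) = 1 - y^2/2 + O(y^3)$, this proves the first claim.

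    We have $\abs{1+y}^2 \leq \rme^{2\Real y + \abs{y}^2}$. Hence both $E(y)$ and $\rme^{-y^2/2}$ are bounded in modulus by $\rme^{\abs{y}^2/2}$. They agree to second order at the origin, so $\lvert E(y) - \rme^{-y^2/2} \rvert \lesssim \abs{y}^3 \rme^{\abs{y}^2/2}$ for all $y \in \bbC$. Replacing the factors of $\Pi^F_z$ one at a time and using $\delta_2(z) \leq 1$, we get
    \[
        \abs{ \Pi^F_z(s) - \rme^{-N_F(z) s^2/2} } \lesssim \delta_3(z) \abs{s}^3 \rme^{\abs{s}^2/2}.
    \]
    Now apply $\abs{\rme^y - 1 - y} \leq \abs{y}^2 \rme^{\abs{y}}$ with $y = ls - N_F(z)s^2/2$, noting that $\abs{N_F} \leq \delta_2$. The function on the left of \eqref{eq:expansion} is then bounded pointwise by a constant times
    \[
        \left( \abs{l}^2 + \delta_2(z)^2 + \delta_3(z) \right) (1+\abs{s})^4 \rme^{\abs{s} + \abs{s}^2/2}.
    \]
    This is square-integrable against $\rme^{-2\abs{s}^2}$, and \eqref{eq:expansion} follows.
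\end{proof}

We will integrate this expansion over large circles on which the error terms are small.

\begin{lemma}
    \label{lem:circles}
    Let $F$ be a pair of non-zero entire functions of exponential type zero. Let $Z$ be a non-empty multiset which contains the zeros of $H_F$ and for which $n(r) := \#\{\zeta \in Z : \abs{\zeta} \leq r\} = o(r)$. Then there are circles $\Gamma_k = \{\abs{z} = r_k\}$ disjoint from $Z$, with $r_k \to \infty$, and points $z_k \in \Gamma_k$ such that
    \[
        \max_{\Gamma_k} \delta_2 \to 0, \qquad r_k \int_{\Gamma_k} (\delta_2^2 + \delta_3) \arc = o(n(r_k)), \qquad L_F(z_k) \to 0.
    \]
\end{lemma}

\begin{remark}
    If $Z$ is finite, then $F_1$ and $F_2$ are polynomials, and any sequence of sufficiently large radii $r_k \to \infty$ will do.
\end{remark}

\begin{proof}[Proof of Lemma \ref{lem:circles}]
    The function $n(t)/t$ is upper semicontinuous, eventually positive and tends to zero. Hence there are arbitrarily large $\rho$ with $n(\rho) \geq 1$ such that
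    \[
        n(t) \leq \eta t \quad \mbox{for } t \geq \rho, \qquad \mbox{where } \eta := n(\rho)/\rho.
    \]
    We let $\rho \to \infty$ along such values. Then $\eta \to 0$, and we may assume that $1/\rho \leq \eta \leq 1$.

    Let $\zeta_1,\dots,\zeta_J$ be the points of $Z$ of modulus at most $4\rho$, so that $J \leq 4\eta\rho$. We apply the weak-type Hardy--Littlewood maximal inequality to the counting measure of their moduli. It yields an $r \in [\rho,2\rho]$ such that
    \[
        \#\{ j : \lvert \abs{\zeta_j} - r \rvert \leq t \} \lesssim \eta t \quad \mbox{for all } t > 0.
    \]
    Let $\Gamma = \{\abs{z} = r\}$ and order the $\zeta_j$ by increasing distance $t_j$ from $\Gamma$. Then $1/t_j \lesssim \eta/j$. A disc of radius $t$ meets $\Gamma$ in a set of length at most $2\pi t$, and therefore
    \begin{equation}
        \label{eq:near}
        \int_\Gamma \abs{z-\zeta_j}^{-p} \arc \lesssim t_j^{1-p} \lesssim (\eta/j)^{p-1}, \qquad p = 2,3,4.
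    \end{equation}
    For $z \in \Gamma$ and $p = 2,3$, the remaining points of $Z$ contribute
    \[
        \sum_{\abs{\zeta} > 4\rho} \abs{z-\zeta}^{-p} \lesssim \int_{4\rho}^\infty n(t) t^{-p-1} \dd t \lesssim \eta \rho^{1-p}.
    \]
    Summing over $j$, with Minkowski's inequality for the last estimate, we obtain
    \[
        \max_\Gamma \delta_2 \lesssim \eta^2, \qquad \int_\Gamma \delta_3 \arc \lesssim \eta^2, \qquad \norm{\delta_2}_{L^2(\Gamma)} \lesssim \eta^{3/2}.
    \]
    As $r\eta^2 \leq 2\eta\, n(\rho) \leq 2\eta\, n(r)$, this proves the first two claims.

    For $\Phi \in \{F_1,\check F_2\}$ and $z \in \Gamma$, differentiating the Poisson--Jensen formula in the disc of radius $4\rho$ gives
    \[
        \abs{\frac{\Phi'(z)}{\Phi(z)}} \lesssim \frac{1}{\rho} \int_0^{2\pi} \abs{ \log \lvert \Phi(4\rho\rme^{\rmi t}) \rvert } \dd t + \sum_{j=1}^J \frac{1}{\abs{z-\zeta_j}}.
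    \]
    The first term tends to zero, because the circular means of $\log^+\abs{\Phi}$ are $o(\rho)$ and those of $\log\abs{\Phi}$ are non-decreasing. By \eqref{eq:near}, the sum has $L^2(\Gamma)$-norm $\lesssim (\eta J)^{1/2} \lesssim \eta \rho^{1/2}$, so it is $\lesssim \eta$ at some point of $\Gamma$. Since $L_F$ is the logarithmic derivative of $F_1/\check F_2$, the third claim follows.
\end{proof}

These lemmas let us determine all solutions of \eqref{eq:bilinear}.

\begin{theorem}[Main theorem]
    \label{thm:main}
    Let $f_1,f_2 \in \calG$ and $g_1,g_2 \in L^2(\bbR)$. Then $\abs{\calV_{g_2} g_1} = \abs{\calV_{f_2} f_1}$ on $\bbR^2$ if and only if there are $x,\omega \in \bbR$ and $c_1,c_2 \in \bbC$ with $\abs{c_1 c_2} = 1$ such that
    \[
        (g_1,g_2) = (c_1 \opT_x \opM_\omega f_1, \, c_2 \opT_x \opM_\omega f_2) \qquad \mbox{or} \qquad (g_1,g_2) = (c_1 \opT_x \opM_\omega \check f_2, \, c_2 \opT_x \opM_\omega \check f_1).
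    \]
\end{theorem}

Taking $f_1 = f_2$ and $g_1 = g_2$ forces $c_1 = c_2$ and answers Question \ref{q:bueckner}.

\begin{corollary}[Bueckner's conjecture]
    \label{cor:bueckner}
    Every signal in $\calG$, and in particular every Hermite signal, has only trivial partners.
\end{corollary}

\begin{remark}
    Applying the same dilation, chirp multiplication or time-frequency shift to $f$ and $g$ preserves \eqref{eq:radar}, and it preserves triviality. The corollary thus holds for all signals $p(t) \rme^{-\gamma t^2 + \beta t}$, where $p$ is a polynomial, $\Real \gamma > 0$ and $\beta \in \bbC$.
\end{remark}

\begin{remark}
    \label{rem:frog}
    The second-harmonic FROG trace of a pulse $f$ is $\lvert \calV_{\overline f} f \rvert^2$. If $f \in \calG$, then $\overline f \in \calG$, and we may apply the theorem to $(f,\overline f)$ and $(g,\overline g)$. Comparing the formulae for $g$ and $\overline g$ gives $\omega = 0$ and $\abs{c_1} = 1$. The only pulses with the same trace as $f$ are therefore $c f(t-x)$ and $c \overline{f(x-t)}$, with $\abs{c} = 1$ and $x \in \bbR$.
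\end{remark}

\begin{remark}
    For Hermite signals with $f_1 = f_2$, the identities \eqref{eq:sameH}, \eqref{eq:relation} and \eqref{eq:orthogonal} below were found in \cite[Section 2.3]{bgj} by comparing coefficients. The argument there continues with a factorisation in two variables, which needs simple, non-symmetric zeros. We derive the three identities analytically and then show in Step 4 that they are already contradictory.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
    A change of variables shows that both pairs in the statement satisfy \eqref{eq:bilinear}. Conversely, assume \eqref{eq:bilinear}. Then $g_1$ and $g_2$ are non-zero, by \eqref{eq:fourier} at the origin. Let $F$, $G$ and $U$ be as in Lemma \ref{lem:isometry}. Since $F_1$ and $F_2$ have exponential type zero,
    \[
        \abs{H_G(z)} = \lvert (R^G_z,1) \rvert \leq \norm{R^G_z} = \norm{R^F_z} = O(\rme^{\epsilon\abs{z}})
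    \]
    for every $\epsilon > 0$. So Lemma \ref{lem:expansion} applies to both $F$ and $G$.

    \medskip
    \noindent\emph{Step 1: Normalisation.} Apply Lemma \ref{lem:circles} with $Z$ the zeros of $z H_F(z) H_G(z)$. By \eqref{eq:expansion}, the functions $R^F_{z_k}/H_F(z_k)$ converge to $1$ in $\calF_2$. Hence $1$ lies in the domain of $U$, and
    \begin{equation}
        \label{eq:limit}
        \frac{R^G_{z_k}(s)}{H_F(z_k)} = \frac{H_G(z_k)}{H_F(z_k)} \rme^{L_G(z_k) s} \, \Pi^G_{z_k}(s) \longrightarrow U1 \neq 0
    \end{equation}
    in norm, and thus locally uniformly. By \eqref{eq:expansion} with $l = 0$, we also have $\Pi^G_{z_k} \to 1$ locally uniformly. So $U1$ is a locally uniform limit of functions $c_k \rme^{l_k s}$ with $c_k \neq 0$, and it has no zeros by Hurwitz's theorem. Looking at values and derivatives at the origin, we conclude that $U1 = c\,\rme^{ls}$ for some $c \neq 0$ and $l \in \bbC$.

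    Replacing $G$ by $(W_\zeta G_1,W_\zeta G_2)$ composes $U$ with the unitary operator
    \[
        \Phi(s) \mapsto \rme^{2\overline{\zeta} s - \abs{\zeta}^2} \Phi(s-\zeta)
    \]
    on $\calF_2$. We choose $\zeta = -\overline{l}/2$ and multiply $G_1$ by a suitable unimodular constant. These changes affect neither the hypothesis nor the conclusion of the theorem, and they give $U1 = 1$. It follows that
    \begin{equation}
        \label{eq:sameH}
        H_F(z) = (R^F_z,1) = (R^G_z,1) = H_G(z), \qquad z \in \bbC.
    \end{equation}
    We write $H$ for this function and $N$ for $N_F = N_G$. Define the meromorphic functions
    \[
        A := \frac{F_1}{\check G_2} = \frac{G_1}{\check F_2}, \qquad B := \frac{F_1}{G_1} = \frac{\check G_2}{\check F_2}, \qquad a := \frac{A'}{A}, \qquad b := \frac{B'}{B}.
    \]
    The poles of $a$ and $b$ are simple, have integer residues and lie among the zeros of $H$. Since $AB = F_1/\check F_2$ and $A/B = G_1/\check G_2$, we have
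    \[
        L_F = a + b, \qquad L_G = a - b.
    \]
    If $B$ is constant, the first alternative of the theorem holds. If $A$ is constant, the second one holds. We assume that neither is constant and derive a contradiction.

    Under this assumption, each of $a$ and $b$ has a pole. Indeed, \eqref{eq:limit} now holds with $U1 = 1$, so $L_G(z_k) \to 0$ and hence $a(z_k), b(z_k) \to 0$. If $a$ had no pole, it would be a polynomial by \eqref{eq:hadamard}. As $\abs{z_k} \to \infty$, it would then vanish identically. The same applies to $b$.

    From now on, $Z$ denotes the zeros of $H$, which we have just seen to be a non-empty multiset. We take new $\Gamma_k$, $r_k$ and $z_k$ from Lemma \ref{lem:circles} for this $Z$ and set $n_k := n(r_k)$, so that $n_k \geq 1$ for large $k$. The argument just given shows again that $a(z_k), b(z_k) \to 0$.

    \medskip
    \noindent\emph{Step 2: Estimates on the circles.} Call $z \notin Z$ \emph{admissible} if $\abs{a(z)} + \abs{b(z)} \leq 1$ and $\delta_2(z) \leq 1$, and put
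    \[
        \Delta := \abs{a}^2 + \abs{b}^2 + \delta_2^2 + \delta_3.
    \]
    Below, constants may depend on $F$ and $G$ but not on $z$ or $k$. Fix $w \notin Z$ with $a(w) b(w) \neq 0$, and let $z$ be admissible. We use the Taylor expansion from Lemma \ref{lem:expansion} at $w$ and the estimate \eqref{eq:expansion} at $z$. As $\norm{s}^2 = \lVert s^2 \rVert^2 = 1/2$, this gives
    \[
        \left( \frac{R^F_w}{H(w)}, \frac{R^F_z}{H(z)} \right) = 1 + \frac12 L_F(w) \overline{L_F(z)} - \frac18 \left( L_F(w)^2 - N(w) \right) \overline{N(z)} + O_w(\Delta(z)).
    \]
    The same formula holds for $G$, and the two left-hand sides agree. Subtracting and dividing by $a(w)b(w)$, we find
    \begin{equation}
        \label{eq:approximate}
        \abs{ \frac{\overline{a(z)}}{a(w)} + \frac{\overline{b(z)}}{b(w)} - \frac{\overline{N(z)}}{2} } \leq C_w \Delta(z).
    \end{equation}

    Consider the space $X$ of all $(\alpha,\beta,\gamma) \in \bbC^3$ such that $\alpha/a + \beta/b = \gamma$ identically. As $a$ is not constant, $\dim X \leq 1$. Finitely many of the linear forms $\alpha/a(w) + \beta/b(w) - \gamma$ suffice to define $X$. Hence \eqref{eq:approximate} shows that the distance from $(\overline{a(z)},\overline{b(z)},\overline{N(z)}/2)$ to $X$ is at most $C\Delta(z)$. We distinguish three cases.
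    \begin{enumerate}
        \item[(i)] If $X = \{0\}$, then at all admissible points
        \begin{equation}
            \label{eq:degenerate}
            \abs{a} + \abs{b} + \abs{N} \leq C\Delta.
        \end{equation}
        \item[(ii)] If $X$ is spanned by a non-zero vector $(\alpha,\beta,0)$, then $b = \mu a$ with $\mu \neq 0$. Comparing residues at a pole shows that $\mu$ is real. The left-hand side of \eqref{eq:approximate} is thus $\lvert 2\overline{a(z)}/a(w) - \overline{N(z)}/2 \rvert$. Using two points $w$ with different values $a(w)$, we again obtain \eqref{eq:degenerate}.
        \item[(iii)] If $X$ is spanned by $(\alpha,\beta,1)$, then $\alpha\beta \neq 0$, because $a$ and $b$ are not constant. We have
        \begin{equation}
            \label{eq:relation}
            ab = \beta a + \alpha b
        \end{equation}
        identically, and at all admissible points
        \begin{equation}
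            \label{eq:proportional}
            \abs{a - \tfrac12 \overline{\alpha} N} + \abs{b - \tfrac12 \overline{\beta} N} \leq C\Delta.
        \end{equation}
    \end{enumerate}

    In each case, $\sigma := \abs{a} + \abs{b}$ satisfies $\sigma \leq C_0(\delta_2 + \sigma^2)$ at admissible points, for some $C_0 \geq 1$. Let $\theta := 1/(2C_0)$, and let $k$ be so large that $2C_0\delta_2 < \theta$ on $\Gamma_k$ and $\sigma(z_k) < \theta$. A point of $\Gamma_k$ with $\sigma \leq \theta$ is admissible, and therefore satisfies $\sigma \leq 2C_0\delta_2 < \theta$. So the continuous function $\sigma$ omits the value $\theta$ on $\Gamma_k$. Since $\Gamma_k$ is connected, all its points satisfy $\sigma < \theta$. They are thus admissible, with $\sigma \leq 2C_0\delta_2$. Lemma \ref{lem:circles} now gives
    \begin{equation}
        \label{eq:small}
        r_k \int_{\Gamma_k} \Delta \arc = o(n_k).
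    \end{equation}

    \medskip
    \noindent\emph{Step 3: Residues.} The residue theorem yields
    \[
        \frac{1}{2\pi\rmi} \oint_{\Gamma_k} z N(z) \dd z = n_k.
    \]
    Together with \eqref{eq:small}, this rules out \eqref{eq:degenerate}, so we are in case (iii). From \eqref{eq:proportional} and \eqref{eq:small}, we then get
    \begin{equation}
        \label{eq:moments}
        \sum_{\abs{\zeta} < r_k} \zeta \Res_\zeta a = \frac{\overline{\alpha}}{2} n_k + o(n_k), \qquad \sum_{\abs{\zeta} < r_k} \zeta \Res_\zeta b = \frac{\overline{\beta}}{2} n_k + o(n_k),
    \end{equation}
    where the sums run over distinct poles. Next, multiply \eqref{eq:relation} by $z$ and integrate over $\Gamma_k$. Since $\abs{ab} \leq \Delta$, we obtain $(\beta\overline{\alpha} + \alpha\overline{\beta}) n_k = o(n_k)$. Hence
    \begin{equation}
        \label{eq:orthogonal}
        \alpha\overline{\beta} = \rmi\kappa \qquad \mbox{for some } \kappa \in \bbR \setminus \{0\}.
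    \end{equation}

    \medskip
    \noindent\emph{Step 4: An area inequality.} Equation \eqref{eq:relation} says that $(1-a/\alpha)(1-b/\beta) = 1$. In particular, $a$ and $b$ have no common pole, and away from the poles
    \[
        \Real \left[ \left( 1-\frac{a}{\alpha} \right) \overline{\left( 1-\frac{b}{\beta} \right)} \right] \leq \abs{1-\frac{a}{\alpha}} \abs{1-\frac{b}{\beta}} = 1.
    \]
    By \eqref{eq:orthogonal}, this is equivalent to
    \begin{equation}
        \label{eq:pointwise}
        \frac{1}{\kappa} \Imag (a\overline{b}) \leq \Real h, \qquad \mbox{where } h := \frac{a}{\alpha} + \frac{b}{\beta} = \frac{ab}{\alpha\beta}.
    \end{equation}
    Both sides are locally integrable. We integrate them over the disc $D_k = \{\abs{z} < r_k\}$.

    For the left-hand side, put $u := \log\abs{A}$ and $v := \log\abs{B}$. Then $\abs{\nabla u} = \abs{a}$, $\abs{\nabla v} = \abs{b}$ and
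    \[
        \Imag(a\overline{b}) \dd m = \mathrm{d}u \wedge \mathrm{d}v.
    \]
    We apply Stokes' theorem to $u \dd v$ on $D_k$, with discs of radius $t$ about the poles removed. At a pole of $a$, the function $v$ is smooth and the boundary term is $O(t\abs{\log t})$. At a pole $\zeta$ of $b$, the function $u$ is smooth. Since $v$ is single-valued, we may replace $u$ by $u - u(\zeta)$ there, so the boundary term is $O(t)$. Letting $t \to 0$, and then using the Cauchy--Schwarz inequality and \eqref{eq:small}, we find
    \begin{align*}
        \abs{ \int_{D_k} \Imag(a\overline{b}) \dd m } &= \abs{ \oint_{\Gamma_k} (u - u(z_k)) \dd v } \\
        &\leq \int_{\Gamma_k} \abs{a} \arc \int_{\Gamma_k} \abs{b} \arc \leq 2\pi r_k \int_{\Gamma_k} \Delta \arc = o(n_k).
    \end{align*}

    For the right-hand side, Stokes' theorem applied in the same way to $\overline{z} h(z) \dd z$ gives
    \[
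        \int_{D_k} h \dd m = \frac{1}{2\rmi} \oint_{\Gamma_k} \overline{z} h(z) \dd z - \pi \sum_{\abs{\zeta} < r_k} \overline{\zeta} \left( \frac{\Res_\zeta a}{\alpha} + \frac{\Res_\zeta b}{\beta} \right).
    \]
    The contour integral is $o(n_k)$ by \eqref{eq:small}, because $\abs{h} \leq \Delta/\abs{\alpha\beta}$. The residues of $a$ and $b$ are real, so conjugating \eqref{eq:moments} shows that the sum equals $n_k + o(n_k)$. The integrated form of \eqref{eq:pointwise} therefore reads
    \[
        o(n_k) \leq -\pi n_k + o(n_k).
    \]
    Since $n_k \geq 1$, this is false for large $k$. Hence $A$ or $B$ is constant.
\end{proof}

\section{Counterexamples}
\label{sec:counterexamples}

The counterexamples of \cite{aw} are the functions $q(\pm t)\phi(t)$ with
\begin{equation}
    \label{eq:q}
    q(t) = \cos\left(\frac{\pi t}{\tau}\right) + \sin\left(\frac{\pi t}{\tau}\right), \qquad \tau > 0.
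\end{equation}
They are reflections of each other, and hence trivial partners. We now replace the Gaussian by an asymmetric pair of Gaussians whose spacing matches the period of $q$. The factor $q$ can then still be reflected on its own.

\begin{theorem}
    \label{thm:counterexamples}
    Let $\tau > 0$ and $0 < c < 1$. Let $q$ be a trigonometric polynomial such that $\opT_\tau q \in \{q,-q\}$ and $\abs{q}$ is not even. Then
    \[
        f_\pm(t) := q(\pm t) \left( \phi(t+\tau) + c\,\phi(t-\tau) \right), \qquad t \in \bbR,
    \]
    are strange partners.
\end{theorem}

\begin{remark}
    Take $q$ as in \eqref{eq:q} and $\tau = 1/\sqrt{2}$. Then $f_\pm$ are real-valued linear combinations of the time-frequency shifts of $\phi$ by the four points $(\pm\tau,\pm 1/(2\tau))$, which lie on the unit circle. Since $\abs{\calV_\phi\phi(x,\omega)} = 2^{-1/2}\rme^{-\pi(x^2+\omega^2)/2}$, they satisfy \eqref{eq:class} with $\epsilon = \pi$. So Corollary \ref{cor:bueckner} does not extend to Bargmann transforms of finite exponential type. We do not know whether it suffices to assume \eqref{eq:class} for a single $\epsilon < \pi$.
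\end{remark}

\begin{remark}
    The choice $q(t) = 2 + \sin(2\pi t/\tau)$ gives strictly positive strange partners. For real-valued signals, the FROG trace of Remark \ref{rem:frog} is $\abs{\calV_f f}^2$. Both choices of $q$ therefore also give non-trivial ambiguities of second-harmonic FROG.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:counterexamples}]
    Put $c_{-1} = 1$ and $c_1 = c$. For $j,k \in \{-1,1\}$, we have
    \[
        \phi(t-j\tau)\,\phi(t-x-k\tau) = \rme^{-\frac{\pi}{2}(x+(k-j)\tau)^2} \, \rme^{-2\pi\left( t - \frac{x}{2} - \frac{j+k}{2}\tau \right)^2}.
    \]
    The function $t \mapsto q(\pm t)\overline{q(\pm(t-x))}$ has period $\tau$, and $(j+k)/2$ is an integer. Shifting the variable of integration by $(j+k)\tau/2$ in each term thus gives
    \[
        \calV_{f_\pm} f_\pm(x,\omega) = \Bigg( \rme^{\frac{\pi}{2}x^2} \sum_{j,k \in \{-1,1\}} c_j c_k \, \rme^{-\frac{\pi}{2}(x+(k-j)\tau)^2 - \pi\rmi(j+k)\tau\omega} \Bigg) \calV_{g_\pm} g_\pm(x,\omega),
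    \]
    where $g_\pm(t) := q(\pm t)\phi(t)$. The factor in brackets does not depend on the sign, and $g_-$ is the reflection of $g_+$. Hence $f_+$ and $f_-$ are partners.

    Suppose that they are trivial partners, and let $\psi(t) := \phi(t+\tau) + c\,\phi(t-\tau)$. Then there are $x \in \bbR$ and $\varepsilon \in \{-1,1\}$ such that
    \[
        \abs{q(-t)} \psi(t) = \abs{q(\varepsilon(t-x))} \psi(\varepsilon(t-x)), \qquad t \in \bbR.
    \]
    As $\abs{q}$ is periodic with isolated zeros, the positive continuous function $\psi(\varepsilon(t-x))/\psi(t)$ is periodic. It is also asymptotic to a positive multiple of $\rme^{2\pi x t}$ as $t \to \infty$, so $x = 0$. If $\varepsilon = 1$, it follows that $\abs{q}$ is even. If $\varepsilon = -1$, it follows that $\psi$ is even, and so $c = 1$. Both contradict our assumptions.
\end{proof}

\begin{remark}
    Product formulae for ambiguity functions, and strange partners derived from them, are known for trains of pulses with disjoint supports \cite{bgj,gjp}. Above, the pulses overlap, and the product formula comes instead from the combination of a Gaussian with a periodic factor used in \cite{aw}.
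\end{remark}

\end{document}
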